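# Optimal mixing of Glauber dynamics for edge colourings of trees with Δ+1 colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\Delta\ge3$, we prove that the single-edge Glauber dynamics for $(\Delta+1)$-edge-colourings of an $n$-vertex tree of maximum degree $\Delta$ mixes in $O(n\log n)$ steps. This was previously known only with $\Delta+2$ or more colours. For all $q\ge\Delta+1$ we also determine the worst-case relaxation time and log-Sobolev constant, as functions of $n,\Delta,q$, up to absolute constant factors. In particular, the heat-bath dynamics with $\Delta+1$ colours has relaxation time $O(\Delta n)$, as conjectured by Carlson, Chen, Feng and Vigoda.

## 1. Introduction

Let $T$ be a tree with $n$ vertices and maximum degree $\Delta$, and let $\pi$ be the uniform measure on its proper $q$-edge-colourings. Glauber dynamics picks a uniformly random edge and updates it in one of two ways.

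- The *Metropolis* chain, studied in [2], proposes a uniformly random colour and accepts it if the result is proper.
- The *heat-bath* chain chooses uniformly among the colours that give a proper colouring.

Let $\mathcal E$ be the Dirichlet form of the chain and $t_{\rm mix}$ its total variation mixing time. Let $t_{\rm rel}$ and $t_{\rm LS}$ be the least constants such that, for all $f$,
$$\operatorname{Var}_\pi f\le t_{\rm rel}\,\mathcal E(f,f),\qquad \operatorname{Ent}_\pi f^2\le t_{\rm LS}\,\mathcal E(f,f).$$

### Previous results

Delcourt, Heinrich and Perarnau [2] proved $t_{\rm mix}\le n^C$ for $\Delta\ge3$ and $q\ge\Delta+1$, and remarked that one can take $C=60$. The chain is not ergodic for $q\le\Delta$.

For $q\ge\Delta+2$, Carlson, Chen, Feng and Vigoda [1] proved $t_{\rm rel}=O_{\Delta,q}(n)$, and Wang [13] recently proved $t_{\rm mix}=O_\Delta(n\log n)$. At $q=\Delta+1$, both papers obtain these bounds only for a different chain, which updates two adjacent edges at once. Optimal mixing is also known for the non-local Wang–Swendsen–Kotecký dynamics [14]. Results for general graphs, such as [6], need at least $2\Delta$ colours.

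For single-edge updates with $q=\Delta+1$, the best bound for general trees has remained that of [2]. For complete regular trees, [1] gives $t_{\rm rel}\le\Delta n^{1+O(1/\log\Delta)}$ in the heat-bath normalisation, and conjectures that the true order is $\Delta n$ for all $\Delta\ge3$. The restriction on $\Delta$ is necessary, since for $\Delta=2$ and $q=3$ the mixing time is $\Theta(n^3\log n)$ [5].

### New results

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Let $T$ be a tree with $n$ vertices and maximum degree $\Delta\ge3$, and let $q=\Delta+s$ with $s\ge1$. Put*
$$\kappa=q^2/s^2\ \text{ (Metropolis)},\qquad \kappa=1+q/s^2\ \text{ (heat-bath)}.$$
*Then*
$$t_{\rm rel}\le C\kappa n,\qquad t_{\rm LS}\le C\kappa n\log q,\qquad t_{\rm mix}\le C\kappa(\log\Delta)\,n\log n .$$
*If $T$ has two adjacent vertices of degree $\Delta$, then also $t_{\rm rel}\ge c\kappa n$ and $t_{\rm LS}\ge c\kappa n\log q$.*

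This has three consequences.

1. For fixed $\Delta\ge3$, the dynamics mixes in $O(n\log n)$ steps as soon as it is ergodic. This order is optimal [7].
2. The conjecture of [1] holds, and its upper bound holds for all trees. The sharp dependence on $\Delta$ and $q$ is also new for $q\ge\Delta+2$.
3. Uniformly in $\Delta$ and $q$, the Metropolis chain has $t_{\rm mix}=O(n^3\log^2n)$. For the double star with $n=2\Delta$ and $q=\Delta+1$, we have $t_{\rm mix}=\Omega(t_{\rm rel})=\Omega(n^3)$. So the optimal exponent in the theorem of [2] is $3+o(1)$.

Our constant $C$ is very large. We do not know whether the factor $\log\Delta$ in the mixing bound is needed.

### Method

Section 2 reduces the theorem to an inequality for the root edge of a subtree. The reduction follows ideas of Martinelli, Sinclair and Weitz [10] and the root tensorization of [1]. The passage to regular trees comes from [2]. Section 3 treats large $s$.

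The main case, $s=1$, needs two arguments. For large $q$ (Section 4), the dynamics near the root becomes arrow reversal in a random mapping, and we exploit the heavy tail of its tree sizes. For fixed $q$ (Section 5), a homotopy argument shows that the only typical obstruction to simulating a block update by single-edge updates is a sign, which can be corrected deeper in the tree. Making temporary recolourings below a block, with doubly exponentially small failure probability, is an idea of Sly and Zhang [11] that is also used in [13].

## 2. Reduction to a root inequality

We use the following consequence of the triangle inequality in $L^2$. For random variables $X,X'\ge0$,
$$\big(\sqrt{\mathbb EX}-\sqrt{\mathbb EX'}\big)^2\le\mathbb E\big(\sqrt X-\sqrt{X'}\big)^2.\tag{1}$$
Also, for $g\ge0$,
$$\mathbb E(g-\|g\|_2)^2=2\|g\|_2(\|g\|_2-\mathbb Eg)\le2\operatorname{Var}g.\tag{2}$$

We need two known inequalities for random transpositions [4, 9]. Let $\omega$ be uniform in $S_N$ with $N\ge2$, and put $\delta_{ij}=\mathbb E(f(\omega)-f(\omega\circ(ij)))^2$. Then
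$$\operatorname{Var}f\le\frac1{2N}\sum_{i<j}\delta_{ij},\qquad \operatorname{Ent}f^2\le\frac{C\log N}{N}\sum_{i<j}\delta_{ij}.\tag{3}$$

Let $\mathbb T$ be the infinite $\Delta$-regular tree, rooted at a vertex. Colour it from the root downwards, giving the child edges of each vertex uniformly random distinct colours different from that of its parent edge. Call the resulting law $\mu$. Each vertex misses $s$ colours, which we call its *holes*. All functions below depend on finitely many edges. Write $p=q-1$.

For an edge $e$, let $\mathbb T_e$ consist of $e$ and its descendants. Let $U_e$ be the set of holes at the upper endpoint of $e$, and $R_e$ the set of holes common to both endpoints. Write $\sigma^{e,c}$ for $\sigma$ with $e$ recoloured $c$.

For $F\ge0$, let $F_e$ be the conditional expectation of $F$ given all colours except those of the strict descendants of $e$. Define
$$A_e=\mu\Big[\sum_{c\in U_e}\Big(\sqrt{F_e(\sigma)}-\sqrt{F_e(\sigma^{e,c})}\Big)^2\Big],\qquad D_e=\mu\Big[\sum_{c\in R_e}\Big(\sqrt{F(\sigma)}-\sqrt{F(\sigma^{e,c})}\Big)^2\Big].$$
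Define $\widetilde D_e$ like $D_e$, with an extra factor $1/(|R_e|+1)$ inside the expectation. Thus $\widetilde D_e$ is twice the expected conditional variance of $\sqrt F$ given all edges other than $e$, and $D_e\le(s+1)\widetilde D_e$. These quantities vanish for all but finitely many $e$.

**Lemma 2.** *For an absolute constant $C$,*
$$\operatorname{Ent}_\mu F\le\frac{C\log q}{s}\sum_eA_e(F),\qquad \operatorname{Var}_\mu f\le\frac Cs\lim_{t\to0}t^{-2}\sum_eA_e\big((1+tf)^2\big).$$

*Proof.* First consider a function of a uniform injective colouring of $N-s$ edges with $N\le q$ colours. Extend the colouring to a permutation by adding $s$ dummy positions. For edges $i,j$ and a dummy position $h$, the identity $(ij)=(ih)(jh)(ih)$ gives $\delta_{ij}\le5(\delta_{ih}+\delta_{jh})$. Averaging over $h$ bounds the sum in (3) by $(5N/s)\sum_{i,h}\delta_{ih}$. Therefore
$$\operatorname{Var}f\le\frac Cs\sum_{i,h}\delta_{ih},\qquad\operatorname{Ent}f^2\le\frac{C\log q}s\sum_{i,h}\delta_{ih},\tag{4}$$
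where $i$ ranges over edges and $h$ over dummy positions.

List the vertices $v_1,v_2,\dots$ in breadth-first order. Let $\mathcal F_i$ be generated by the colours of the child edges of $v_1,\dots,v_i$, and put $G_i=\mu[F\mid\mathcal F_i]$. By the chain rule,
$$\operatorname{Ent}F=\sum_i\mu[\operatorname{Ent}(G_i\mid\mathcal F_{i-1})].$$
Apply (4) to each term. For a child edge $e$ of $v_i$, the function $G_i$ is an average of $F_e$ over edges whose conditional law does not depend on $\sigma_e$. By (1), the contribution of $e$ to the sum in (4) has expectation at most $A_e$.

The limit in the second inequality equals $\sum_e\mu[\sum_{c\in U_e}(f_e(\sigma)-f_e(\sigma^{e,c}))^2]$. The same proof applies, with Jensen's inequality in place of (1). ∎

Now fix an edge $r$ and condition on all colours outside $\mathbb T_r$. The colour of $r$ is then uniform on a list $L$ of size $s+1$. The conditional law is
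$$\nu=\frac1{s+1}\sum_{a\in L}\mu^a,$$
where $\mu^a$ is the law on $\mathbb T_r$ given $\sigma_r=a$.

Put $r$ on level $0$, its children on level $1$, and so on. For $F\ge0$ on $\mathbb T_r$, define $A_e,D_e,\widetilde D_e$ with $\nu$ in place of $\mu$, so that $U_r=L\setminus\{\sigma_r\}$. Let $A^{(j)},D^{(j)},\widetilde D^{(j)}$ be their sums over level $j$. Writing $\alpha_a=\sqrt{\mu^aF}$, we have
$$A^{(0)}=\frac1{s+1}\sum_{a\in L}\sum_{b\in L\setminus\{a\}}(\alpha_a-\alpha_b)^2.$$

A *root inequality* with parameters $(\Gamma,m)$ states that for all $F\ge0$,
$$A^{(0)}\le\Gamma\sum_{j=0}^mD^{(j)}+\sum_{j=0}^m\theta_jA^{(j)},\qquad\text{where }\theta_j\ge0,\quad\sum_j\theta_j\le\tfrac12.\tag{5}$$
By colour symmetry, the choice of $L$ is immaterial.

**Lemma 3.** *If (5) holds, then on $\mathbb T$ we have $\sum_eA_e\le2\Gamma(m+1)\sum_eD_e$. The same is true with $\widetilde D$ in place of $D$ throughout.*

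*Proof.* Apply (5) at each edge $r$, average over the colours outside $\mathbb T_r$, and sum over $r$. Each edge has at most one ancestor $j$ levels above it. Hence $\sum A_e\le\Gamma(m+1)\sum D_e+\frac12\sum A_e$. ∎

**Projection principle.** Let $Y$ be a function of the colours on levels at most $j$, and put $g(y)=\sqrt{\nu[F\mid Y=y]}$. Suppose that recolouring one edge $e$, which may depend on the colouring, gives a bijection from the colourings of these levels with $Y=y$ to those with $Y=y'$. Then $(g(y)-g(y'))^2$ is at most the conditional expectation, given $Y=y$, of the corresponding squared difference in

- $A_e$, if $e$ is on level $j$;
- $D_e$, if $e$ is on a level less than $j$.

To see this, couple the two conditional laws by the recolouring, after averaging out the descendants of $e$ in the first case, and apply (1).

## 3. Many spare colours

**Proposition 4.** *(a) If $s\ge12$, then (5) holds with $m=1$ and $\Gamma=3q/s$.*

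*(b) If $100\le s\le q/100$, then (5) holds for $\widetilde D$, with $m=1$ and $\Gamma=O(q/s+s)$.*

*Proof.* Let $H$ be the set of holes at the lower endpoint of $r$. Under $\mu^a$ it is a uniform $s$-subset of $[q]\setminus\{a\}$, and $R_r=L\cap H$. Put $g(a,H)=\sqrt{\mu^a[F\mid H]}$. The projection principle gives, for every $s\ge1$,
$$\frac1{s+1}\sum_{a\in L}\mu^a\Big[\sum_{c\in H}\ \sum_{x\notin H\cup\{a\}}\big(g(a,H)-g(a,H-c+x)\big)^2\Big]\le A^{(1)}.\tag{6}$$
It also applies to the move $(a,H)\to(b,H-b+a)$ for $b\in L\cap H$, which recolours $r$.

(a) Put $\alpha_{ab}=\sqrt{\mu^a[F\mid b\in H]}$. If $b\notin H$, replace a uniformly random element of $H$ by $b$. This couples the law of $H$ with its law given $b\in H$. By (1),
$$(\alpha_a-\alpha_{ab})^2\le\frac1s\,\mu^a\Big[\mathbf 1_{b\notin H}\sum_{c\in H}\big(g(a,H)-g(a,H-c+b)\big)^2\Big].$$
Since $\mu^a(b\in H)=s/p$, (1) also gives
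$$(\alpha_{ab}-\alpha_{ba})^2\le\frac ps\,\mu^a\Big[\mathbf 1_{b\in H}\big(g(a,H)-g(b,H-b+a)\big)^2\Big].$$
Pass from $\alpha_a$ to $\alpha_b$ through $\alpha_{ab}$ and $\alpha_{ba}$, and sum over $a,b$. This yields $A^{(0)}\le(3p/s)D^{(0)}+(6/s)A^{(1)}$.

(b) Let $\Lambda=2(1+s^2/q)$. For distinct $a,b\in L$, let $W_{ab}$ be the set of $H\subseteq[q]\setminus\{a\}$ of size $s$ with $b\in H$ and $|L\cap H|\le\Lambda$. Given $b\in H$, the mean of $|L\cap H|$ is $1+(s-1)^2/(q-2)\le\Lambda/2$. Thus $\mu^a(W_{ab})\ge s/(2p)$.

The map $H\mapsto H'=H-b+a$ is a bijection from $W_{ab}$ to $W_{ba}$, and
$$(\alpha_a-\alpha_b)^2\le3\big[(g(a,H)-\alpha_a)^2+(g(a,H)-g(b,H'))^2+(g(b,H')-\alpha_b)^2\big].$$
Average over $W_{ab}$ and sum over $a,b$. For fixed $a$, each $H$ lies in at most $\Lambda$ of the sets $W_{ab}$. With $V=\nu[(g-\alpha_{\sigma_r})^2]$, we obtain
$$A^{(0)}\le\frac{6p}s\Big(2\Lambda V+(\Lambda+1)\widetilde D^{(0)}\Big).$$
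By (2), (3) and (6), $V\le A^{(1)}/p$. Finally, $12\Lambda/s=24/s+24s/q\le1/2$. ∎

## 4. One spare colour and large $q$

In this section and the next, $s=1$ and $L=\{a,b\}$. Each vertex has one hole, and $A^{(0)}=(\alpha_a-\alpha_b)^2$.

**Proposition 5.** *There are absolute constants $q_0,C$ such that for $q\ge q_0$, (5) holds with $m=2$ and $\Gamma=Cq$.*

*Proof.* **Step 1: projection to a random mapping.** Let $\rho=\sigma_r$, and let $z$ be the hole at the lower endpoint of $r$. For $x\notin\{\rho,z\}$, let $\varphi(x)$ be the hole at the lower endpoint of the child of $r$ coloured $x$. We call $Y=(\rho,z,\varphi)$ the *state*, and draw $\varphi$ as a set of arrows $x\to\varphi(x)$.

Given $\rho$, the colour $z$ is uniform on $[q]\setminus\{\rho\}$. Given $\rho$ and $z$, the values $\varphi(x)$ are independent and uniform on $[q]\setminus\{x\}$. So there are $p^{q-1}$ equally likely states for each $\rho$.

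Put $g(Y)=\sqrt{\nu[F\mid Y]}$, and let $Y^{x,y}$ be $Y$ with $\varphi(x)$ reset to $y\ne x$. The nontrivial resets correspond bijectively to recolouring a level-2 edge with the hole at its upper endpoint. By the projection principle,
$$\nu\Big[\sum_{x,y}\big(g(Y)-g(Y^{x,y})\big)^2\Big]\le A^{(2)}.\tag{7}$$

Glauber moves on levels $0$ and $1$ act on states as follows.

- If $\{\rho,z\}=\{a,b\}$, then $\rho$ and $z$ can be exchanged.
- If $\varphi(x)=z$, then the arrow $x\to z$ can be reversed, and $x$ becomes the hole.

Write $Y\sim Y'$ for these moves. Summing over unordered pairs, the projection principle gives
$$p^{-(q-1)}\sum_{\{Y,Y'\}:\,Y\sim Y'}\big(g(Y)-g(Y')\big)^2\le D^{(0)}+D^{(1)}.\tag{8}$$

Let $\hat g=\sqrt{\nu[F\mid\rho,z]}$. By (2), the Efron–Stein inequality and (7), we have $\nu[(g-\hat g)^2]\le A^{(2)}/p$. By (2), (3) and (6), we have $\nu[(\hat g-\alpha_\rho)^2]\le A^{(1)}/p$. Therefore
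$$V:=\nu[(g-\alpha_\rho)^2]\le\frac2p\big(A^{(1)}+A^{(2)}\big).\tag{9}$$

**Step 2: a matching between the two root colours.** Consider a map $\varphi:[q]\setminus\{a,b\}\to[q]$ without fixed points. Let $C_a$ and $C_b$ be the sets of colours whose orbits end at $a$ and at $b$, including $a$ and $b$ themselves. They are trees, directed towards $a$ and $b$.

For $z\in C_b$, let $Y_a(\varphi,z)$ be the state obtained from $(a,b,\varphi)$ by reversing the path from $z$ to $b$, one arrow at a time, starting at $b$. It has root colour $a$ and hole $z$. It determines $(\varphi,z)$, because we can follow the arrows from $b$ to $z$ and reverse them again. Define $Y_b(\varphi,z')$ for $z'\in C_a$ symmetrically.

Fix an integer $M$. For each $\varphi$ with $|C_a|,|C_b|\le M$, choose $\min(|C_a|,|C_b|)-1$ disjoint pairs
$$(z,z')\in(C_b\setminus\{b\})\times(C_a\setminus\{a\}),$$
and match $Y_a(\varphi,z)$ with $Y_b(\varphi,z')$. This gives a matching $\mathcal M$ of size $wp^{q-2}$, where, for uniformly random $\varphi$,
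$$w=\mathbb E\big[(\min(|C_a|,|C_b|)-1)\,\mathbf 1_{|C_a|,|C_b|\le M}\big].$$

By Cayley's formula, for fixed $i,j$ and $q\to\infty$,
$$\mathbb P(|C_a|=i,|C_b|=j)=\frac{(q-2)!\;i^{i-2}j^{j-2}\,(q-i-j-1)^{q-i-j}}{(i-1)!\,(j-1)!\,(q-i-j)!\;p^{q-2}}\longrightarrow\beta_i\beta_j,$$
where $\beta_i=e^{-i}i^{i-1}/i!=\Theta(i^{-3/2})$. The series $\sum_{i,j}(\min(i,j)-1)\beta_i\beta_j$ diverges, because each square $[2^t,2^{t+1})^2$ with $t\ge1$ contributes at least a positive constant. We can therefore fix absolute constants $M$ and $q_0>M$ such that $w\ge120$ for all $q\ge q_0$.

**Step 3: the estimate.** Let $S$ be the set of matched states. For $(Y,Y')\in\mathcal M$,
$$A^{(0)}\le3\big[(g(Y)-\alpha_a)^2+(g(Y)-g(Y'))^2+(g(Y')-\alpha_b)^2\big].$$
The states $Y$ and $Y'$ are joined by a path of at most $2M$ moves through $(a,b,\varphi)$ and $(b,a,\varphi)$. Every state on this path determines $\varphi$, so each move is used by at most $M$ pairs. Sum over $\mathcal M$, divide by $p^{q-1}$, and use Cauchy–Schwarz and (8). This gives
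$$\frac wpA^{(0)}\le6\,\nu\big[\mathbf 1_S(g-\alpha_\rho)^2\big]+6M^2\big(D^{(0)}+D^{(1)}\big).\tag{10}$$

Let $Y\in S$ have root colour $a$. Its hole $z$ is not $b$, so it has an arrow out of $b$, and
$$(g(Y)-\alpha_a)^2\le\frac2p\sum_{y\ne b}\Big[\big(g(Y)-g(Y^{b,y})\big)^2+\big(g(Y^{b,y})-\alpha_a\big)^2\Big].$$

A given state arises as $Y^{b,y}$ for at most $M$ such states $Y$. Indeed, it determines the digraph obtained from $Y$ by deleting the arrow out of $b$. The deleted arrow must point into the tree of this digraph rooted at $z$, and that tree has at most $M$ vertices.

The same argument applies to root colour $b$. Using (7), we get
$$\nu\big[\mathbf 1_S(g-\alpha_\rho)^2\big]\le\frac2p\big(A^{(2)}+MV\big).$$
Substitute this and (9) into (10). Since $M\le p$,
$$wA^{(0)}\le6M^2p\big(D^{(0)}+D^{(1)}\big)+24A^{(1)}+36A^{(2)}.$$
As $w\ge120$, this is a root inequality. ∎

## 5. One spare colour and fixed $q$

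**Proposition 6.** *For every $q\ge4$ and $s=1$, (5) holds with some $\Gamma$ and $m$ depending only on $q$.*

In this section constants may depend on $q$. Every edge has $q-2\ge2$ children. To *flip* an edge is to give it the hole at its upper endpoint.

Let $X_k$ be the set of proper colourings of levels $0,\dots,k$ with $\sigma_r\in\{a,b\}$. The marginal of $\nu$ on $X_k$ is uniform. We regard $X_k$ as a graph in which two colourings are adjacent if they differ on one edge. A step in $X_k$ that recolours a level-$k$ edge need not be legal in $\mathbb T_r$. All other steps are legal.

### 5.1 The cost of a function

Let $\psi$ satisfy $\nu\psi=0$. Define $\operatorname{cost}(\psi)$ to be the infimum of $\sum_j\theta_j$ over all $m,\Gamma$ and $\theta_j\ge0$ such that
$$\nu(\psi F)^2\le\nu(F)\Big(\Gamma\sum_{j=0}^mD^{(j)}+\sum_{j=0}^m\theta_jA^{(j)}\Big)\qquad\text{for all }F\ge0.$$
We have $\operatorname{cost}(\psi+\psi')\le2\operatorname{cost}(\psi)+2\operatorname{cost}(\psi')$, and the functions of cost zero form a vector space.

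Let $\chi=\mathbf 1_{\sigma_r=a}-\mathbf 1_{\sigma_r=b}$. Then
$$\nu(F)A^{(0)}=\tfrac12(\alpha_a^2+\alpha_b^2)(\alpha_a-\alpha_b)^2\le2\nu(\chi F)^2.$$
So Proposition 6 follows once we show that $\operatorname{cost}(\chi)=0$.

We use the subgaussian norm $\|\psi\|_*=\inf\{t>0:\mathbb Ee^{\psi^2/t^2}\le2\}$ and three standard facts [12, §2.5].

- If $\mathbb E\psi=0$, then $\log\mathbb Ee^{\lambda\psi}\le C\lambda^2\|\psi\|_*^2$ for all real $\lambda$.
- If $h\ge0$ and $\log\mathbb Ee^{\lambda h}\le u\lambda+v\lambda^2$ for all $\lambda\ge0$, then $\|h\|_*\le C(u+\sqrt v)$.
- If $|\psi|\le1$ and $\mathbb P(\psi\ne0)\le\delta$, then $\|\psi\|_*^2\le1/\log(1+1/\delta)$.

**Lemma 7.** *(a) If $\xi,\xi'\in X_m$ are joined by a path that never recolours a level-$m$ edge, then $\operatorname{cost}(\mathbf 1_\xi-\mathbf 1_{\xi'})=0$.*

*(b) If $\psi$ has mean zero and depends only on levels at most $m$, then $\operatorname{cost}(\psi)\le C(m+1)\|\psi\|_*^2$.*

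*Proof.* (a) It suffices to treat one step, at an edge $e$. By Cauchy–Schwarz, $\nu((\mathbf 1_\xi-\mathbf 1_{\xi'})F)^2\le4\nu(F)D_e$.

(b) Let $G$ be the conditional expectation of $F$ given levels at most $m$. The variational inequality for entropy gives
$$\lambda\,\nu(\psi F)=\lambda\,\nu(\psi G)\le\operatorname{Ent}_\nu G+C\lambda^2\|\psi\|_*^2\,\nu(F).$$
Optimising over $\lambda$ yields $\nu(\psi F)^2\le4C\|\psi\|_*^2\,\nu(F)\operatorname{Ent}_\nu G$. Now run the proof of Lemma 2, revealing $\sigma_r$ first (one edge with two colours) and stopping at level $m$. It gives $\operatorname{Ent}_\nu G\le C\sum_{j\le m}A^{(j)}$. ∎

### 5.2 Most subtrees are flexible

Consider proper colourings $\tau$ of levels $0,\dots,m$ of a subtree $\mathbb T_e$, where levels are counted from $e$ and there is no constraint on $e$ from above. A *move* properly recolours one edge on a level less than $m$.

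Every $\tau$ is *$0$-flexible*. We call $\tau$ *$(t+1)$-flexible* if, for each $y\ne\tau_e$, some sequence of moves recolours $e$ exactly once, to $y$, and ends in a $t$-flexible colouring. By induction, a $(t+1)$-flexible colouring is $t$-flexible.

**Lemma 8.** *For each fixed $t$, the $\mu^x$-probability that $\tau$ is not $t$-flexible is at most $C_t\exp(-c_t2^{m/2})$, where $c_t>0$.*

*Proof.* Suppose we want to recolour $e$ to $y$, and let $z$ be the hole at its lower endpoint. If $z=y$, one move suffices. Otherwise, let $e_1$ be the child coloured $y$, and let $e_2$ be another child, coloured $y'$. There are two plans.

1. Recolour $e_1$ to $z$, then $e$ to $y$.
2. Recolour $e_2$ to $z$, then $e_1$ to $y'$, then $e$ to $y$.

Before giving $e_i$ a new colour, we need only flip its child of that colour, if there is one. Plan 1 therefore flips at most one level-2 edge, and Plan 2 flips at most two. Since $z\ne y'$, the two plans use disjoint sets of level-2 edges.

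Let $\varepsilon_m$ be the probability that no sequence of moves recolours $e$ exactly once, to a given $y\ne x$. By symmetry it does not depend on $x,y$. Plan 1 gives $\varepsilon_{m+1}\le(1-1/p)\varepsilon_m$, so $\varepsilon_m\to0$. Given levels at most $2$, the subtrees of the level-2 edges are independent, so the two plans give $\varepsilon_{m+2}\le2\varepsilon_m^2$. Hence $\varepsilon_m\le C\exp(-c2^{m/2})$. A union bound over $y$ settles the case $t=1$.

Next, if the subtrees of all level-2 edges are $t$-flexible, then $\tau$ is $2t$-flexible. Serve the first request by Plan 1, which uses at most one level-2 edge. Serve the second by a plan that avoids that edge. Each level-2 edge has now been flipped at most once, so its subtree can be left $(t-1)$-flexible. The claim follows by induction on $t$.

Consequently $\tau$ is $2^i$-flexible whenever the subtrees of all level-$2i$ edges are $1$-flexible. A union bound completes the proof. ∎

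The successive colours of an edge form a walk in the complete graph $K_q$. A closed walk is *null-homotopic* if it reduces to the trivial walk by cancelling backtracks $xyx\to x$.

A $t$-flexible colouring can follow any null-homotopic walk of $e$ of length at most $t$ *and return to its initial state*. When a step reverses the last uncancelled step, undo the moves made for that step. For every other step, use flexibility.

### 5.3 The only obstruction is a sign

Let $\xi\in X_k$. At the lower endpoint of each edge on a level less than $k$, list the colour of that edge, the colours of its children in a fixed order, and the hole. This is a permutation of $[q]$. Define $\operatorname{sgn}\xi$ to be $\chi(\xi)$ times the product of the signs of these permutations.

**Lemma 9.** *Let $k\ge3$. Suppose that $\xi,\xi'\in X_k$ agree on level $k$ and have the same sign. Then there is a path from $\xi$ to $\xi'$ in $X_k$ along which every level-$k$ edge follows a null-homotopic walk.*

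*Proof.* **Step 1: making all the walks even.** We prove a more general statement by induction on $k\ge0$. Take any $\xi,\xi'\in X_k$ and parities $n_e$ for the level-$k$ edges, such that
$$(-1)^{\sum n_e}=\operatorname{sgn}\xi\,\operatorname{sgn}\xi'.$$
Then some path from $\xi$ to $\xi'$ recolours each such $e$ a number of times of parity $n_e$.

This is clear for $k=0$. Suppose parities are prescribed on level $k+1$. For a level-$k$ edge $e$ with lower endpoint $u$, choose $n_e$ so that the parities of the edges at $u$ have odd sum exactly when the permutations of $\xi$ and $\xi'$ at $u$ have opposite signs. These $n_e$ satisfy the hypothesis for the restrictions to $X_k$, so induction gives a path there.

Lift this path to $X_{k+1}$: before a level-$k$ edge takes a new colour, flip its child of that colour, if any. At the end, bring the children of each level-$k$ edge to their target colours by flips. This is possible because transpositions with the hole generate the symmetric group.

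Every recolouring of an edge at $u$ changes the sign at $u$. So an even number of the children of $e$ have the wrong parity. Flipping two children alternately, three times each, restores the colouring and changes both their parities. This completes the induction.

In the setting of the lemma, we obtain a path along which every level-$k$ edge follows a closed walk of even length.

**Step 2: prescribing the walk of one edge.** Fix a level-$k$ edge $e$. We claim that for every colour $x$, the set $\{\zeta\in X_k:\zeta_e=x\}$ is connected.

When proving connectivity, we may delete any edge other than $r,e$ that has at most $q-2$ neighbouring edges. Such an edge can always be recoloured just before a neighbour takes its colour, and it can be given its target colour at the end. Delete the edges off the path from $r$ to $e$, from the bottom up. Then delete the interior edges of that path, each of which has at most $2\le q-2$ neighbours. Only the non-adjacent edges $r$ and $e$ remain, which proves the claim.

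For any $x\ne y$, some step in $X_k$ recolours $e$ from $x$ to $y$. Hence, for any $\zeta\in X_k$, every walk in $K_q$ from $\xi_e$ to $\zeta_e$ is the walk of $e$ along some path from $\xi$ to $\zeta$.

**Step 3: realising four-cycles.** Let $x_0,x_1,x_2,x_3$ be distinct colours. Let $e'$ be a sibling of $e$, and let $e^+$ be their parent. Since $k\ge3$, there is $\zeta\in X_k$ in which $e,e',e^+$ have colours $x_0,x_2,x_3$ and both endpoints of $e^+$ have hole $x_1$. Flip, in order,
$$e,\ e',\ e,\ e^+,\ e,\ e',\ e,\ e^+.$$
All these steps are proper, and they return to $\zeta$. The edge $e$ follows $x_0x_1x_2x_3x_0$, the edge $e'$ follows $x_2x_0x_2$, and no other level-$k$ edge moves.

Conjugate these loops by the paths from Step 2 and take products. This realises every element of the normal subgroup of the fundamental group $\pi_1(K_q,\xi_e)$ generated by four-cycles. More precisely, each such element is the class of the walk of $e$ along a loop at $\xi$ on which all other level-$k$ edges follow null-homotopic walks.

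**Step 4: this subgroup contains every even closed walk.** Modulo four-cycles, a walk $xyzw$ on four distinct colours equals the single step $xw$. Take a shortest closed walk in the class of a given even closed walk, and suppose it has positive length. Its length is even, it has no backtrack, and it has no four consecutive distinct colours. So it begins $xyzxy$. With a fourth colour $w$,
$$xyzxy\ \simeq\ xyxwzxy\ \simeq\ xwzxy\ \simeq\ xwy.$$
This shortens the walk, a contradiction.

Finally, precede the path from Step 1 by one loop for each level-$k$ edge, chosen to cancel the homotopy class of that edge's walk. ∎

**Lemma 10.** *If $k\ge3$ and $\xi,\xi'\in X_k$ agree on level $k$, then $\operatorname{cost}(\mathbf 1_\xi-\mathbf 1_{\xi'})=0$.*

*Proof.* Put $\psi=\mathbf 1_\xi-\mathbf 1_{\xi'}$. For $m>k$, the colourings $\xi$ and $\xi'$ have the same extensions $\zeta$ to levels $k+1,\dots,m$.

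*Equal signs.* Fix a path as in Lemma 9, of length $t$. Let $\mathcal G$ be the set of extensions in which the subtree of every level-$k$ edge is $t$-flexible. For $\zeta\in\mathcal G$, replace each recolouring of a level-$k$ edge on the path by the corresponding moves in its subtree. Every subtree returns to its initial state. So $\xi\zeta$ and $\xi'\zeta$ are joined in $X_m$ without recolouring level $m$.

By Lemma 7(a), $\psi\mathbf 1_{\mathcal G}$ has cost zero. By Lemmas 8 and 7(b), $\psi\mathbf 1_{\mathcal G^c}$ has cost $O_{k,t}(m2^{-m/2})$. Now let $m\to\infty$.

*Opposite signs.* Take $m\ge k+3$. For each edge on level $m-3$, consider its first child $e$ and the first child $e'$ of $e$. Call this pair *switchable* if the hole at the upper endpoint of $e$ is the colour of $e'$, and the hole at the lower endpoint of $e'$ is the colour of $e$. Given levels at most $m-3$, these events are independent and have probability $p^{-2}$ each. There are at least $2^{m-3}$ of them.

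Exchanging the colours of a switchable pair gives a proper colouring with the same switchable pairs. It fixes level $m$ and changes the sign at exactly three vertices.

Let $\mathcal G$ now be the set of extensions with a switchable pair, and let $\iota$ be the involution of $\mathcal G$ that exchanges the first such pair. Then $\xi\zeta$ and $\xi'\iota(\zeta)$ agree on level $m$ and have equal signs. By the first case,
$$\psi\mathbf 1_{\mathcal G}=\sum_{\zeta\in\mathcal G}\big(\mathbf 1_{\xi\zeta}-\mathbf 1_{\xi'\iota(\zeta)}\big)$$
has cost zero. By Lemma 7(b), $\psi\mathbf 1_{\mathcal G^c}$ has cost $O(m2^{-m})$. Again let $m\to\infty$. ∎

### 5.4 Proof of Proposition 6

We couple $\mu^x$ and $\mu^y$, for $x\ne y$, by modifying a colouring from the top down. Nothing changes below an unchanged edge. If an edge changes from $x$ to $y$, we apply to the colours of its children a permutation that sends $x$ to $y$. We use two rules.

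- A *plain step* applies the transposition $(x\,y)$. Repeating this gives the usual alternating-path coupling, as in [13].
- A *branching step* picks $c\in[q]\setminus\{y\}$ uniformly and independently. It applies $(x\,y)$ if $c=x$, and the cycle $x\mapsto y\mapsto c\mapsto x$ otherwise.

Both rules turn a uniform colouring of the children avoiding $x$ into a uniform one avoiding $y$. The inverse permutation has the law prescribed for a change from $y$ to $x$. We therefore get a coupling of $\mu^x$ and $\mu^y$ whose reverse is the corresponding coupling of $\mu^y$ and $\mu^x$.

Fix $\ell\ge1$. Use branching steps to recolour levels $1,3,\dots,2j-1$, and plain steps on all other levels. Let $h_j^{x,y}(\sigma)$ be the probability, given the original colouring $\sigma$, that some edge on level $2j+\ell$ changes. Put $\delta=(1-1/p)^\ell$. We claim that
$$\log\mu^x\big[e^{\lambda h_j^{x,y}}\big]\le2^j\delta\lambda+(2/p)^j\lambda^2/8\qquad(\lambda\ge0).\tag{11}$$

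For $j=0$, the function $h_0^{x,y}$ is an indicator with mean $\delta$, so (11) is Hoeffding's lemma.

For the inductive step, condition on levels at most $2$, and consider the $p$ choices of $c$ in the first branching step. The choice $c$ changes at most two level-2 edges, namely the following ones if they exist:

- the child coloured $c$ of the level-1 edge coloured $y$;
- for $c\ne x$, the child coloured $x$ of the level-1 edge coloured $c$.

Different choices of $c$ give different edges. By a union bound, $h_{j+1}^{x,y}$ is at most $1/p$ times a sum of at most $2p$ conditionally independent variables, each satisfying (11) for $j$. This proves (11) for $j+1$.

Now take $\ell=j^2$ and $k=2j+j^2$. Let $(\xi,\xi')$ be the restrictions to $X_k$ of the coupled colourings with root colours $a$ and $b$. Define a function on $X_k$ by
$$\psi=\frac{|X_k|}2\,\mathbb E\big[(\mathbf 1_\xi-\mathbf 1_{\xi'})\,\mathbf 1\{\xi,\xi'\text{ agree on level }k\}\big].$$
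By Lemma 10, $\psi$ has cost zero. The difference $\chi-\psi$ equals $h_j^{a,b}$ where $\sigma_r=a$, and $-h_j^{b,a}$ where $\sigma_r=b$. Since $p\ge3$, Lemma 7(b) and (11) give
$$\operatorname{cost}(\chi)\le2\operatorname{cost}(\chi-\psi)\le C(j+1)^2\Big(2^j(1-1/p)^{j^2}+(2/3)^{j/2}\Big)^2.$$
The right side tends to $0$ as $j\to\infty$. Hence $\operatorname{cost}(\chi)=0$. ∎

## 6. Proof of Theorem 1

**Upper bounds.** Use Proposition 5 for $q\ge q_0$, and Proposition 6 for the finitely many $q$ with $4\le q<q_0$. Together with Lemma 3, they show that on the $(q-1)$-regular tree
$$\sum_eA_e\le Cq\sum_eD_e\le2Cq\sum_e\widetilde D_e$$
for all $q\ge4$, with $C$ absolute. If $s<100$, we work on this tree.

If $s\ge100$, we work on the $\Delta$-regular tree and use Proposition 4(a). For the heat-bath chain, we use Proposition 4(b) when $s\le q/100$, and $D_e\le(s+1)\widetilde D_e$ when $s>q/100$.

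In every case, Lemmas 2 and 3 give
$$\operatorname{Ent}_\mu F\le C\,\frac q{s^2}\log q\sum_eD_e,\qquad\operatorname{Ent}_\mu F\le C\Big(1+\frac q{s^2}\Big)\log q\sum_e\widetilde D_e.\tag{12}$$
Applying Lemma 3 to $F=(1+tf)^2$ and using the second part of Lemma 2 gives the corresponding bounds on $\operatorname{Var}_\mu f$, without the factor $\log q$.

Embed $T$ in the regular tree so that it contains the root. The marginal of $\mu$ on $T$ is $\pi$. Let $f$ be a function on the colourings of $T$. A recolouring that is legal in the regular tree is legal in $T$, and further conditioning can only reduce an expected conditional variance. Hence
$$\sum_eD_e(f^2)\le2qn\,\mathcal E_{\rm Metropolis}(f,f),\qquad\sum_e\widetilde D_e(f^2)\le2n\,\mathcal E_{\rm heat\text{-}bath}(f,f).$$
With (12) and its variance version, this proves the bounds on $t_{\rm LS}$ and $t_{\rm rel}$.

Both chains have nonnegative spectrum, since for fixed colours on the other edges, the update at an edge is a convex combination of the identity and a projection. The standard log-Sobolev bound [3] therefore gives
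$$t_{\rm mix}\le C\,t_{\rm LS}\big(1+\log\log(1/\pi_{\min})\big).$$
We have $\pi_{\min}\ge q^{-n}$ and $\Delta<n$, so the mixing bound follows when $q\le5\Delta$. When $q>5\Delta$, the standard coupling [8] on the line graph, whose maximum degree is at most $2\Delta-2$, gives $t_{\rm mix}=O(n\log n)$ directly.

**Lower bounds.** Bounds of this kind on $t_{\rm rel}$ appear in [1]; we include the short proof. Let both endpoints of $e$ have degree $\Delta$, and put $f=\mathbf 1_{\sigma_e=a}$. Then
$$\operatorname{Var}_\pi f=\frac{q-1}{q^2},\qquad\operatorname{Ent}_\pi f^2=\frac{\log q}q.$$
Given $\sigma_e=a$, the sets of missing colours at the two endpoints are independent uniform $s$-subsets of $[q]\setminus\{a\}$. The expected number of other colours available to $e$ is therefore $s^2/(q-1)$. It follows that
$$\mathcal E_{\rm Metropolis}(f,f)=\frac{s^2}{q^2(q-1)(n-1)},\qquad\mathcal E_{\rm heat\text{-}bath}(f,f)\le\frac{\min\{1,s^2/(q-1)\}}{q(n-1)}.$$
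Both are $O(1/(q\kappa n))$, which gives the two lower bounds. ∎
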